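\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oG}{\overline{\G}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\qed}{\hfill$\square$\vskip.2cm}

\begin{document}

\title{An elementary proof that categorical\\ representations form a monoidal bicategory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett and Mackaay's theorem, that the representations of a categorical group form a monoidal bicategory, is proved by linear algebra. The categorical group is arbitrary and the representations need not be strict. The description of the categorical characters follows from the same formulas.
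\end{abstract}

\section{Introduction}

State sums on four-manifolds take monoidal bicategories as their algebraic input \cite{DR}. One dimension lower the input is a monoidal category, and the most familiar of these consist of the representations of a group. Barrett and Mackaay \cite{BM} established the higher analogue: the representations of any categorical group on the 2-vector spaces of Kapranov and Voevodsky \cite{KV} form a monoidal bicategory. Their argument regards $2\Vect$ as a tricategory with one object and appeals to a tricategory of trihomomorphisms, for which they refer to \cite{GPS}. The representations are then identified with the endomorphisms of a constant trihomomorphism by a comparison of diagrams.

Later treatments also rest on general constructions. Douglas and Reutter \cite[Construction 2.1.12]{DR} record, for finite categorical groups, that the product is inherited from $2\Vect$. A proof along those lines needs the bicategory of homomorphisms into $2\Vect$, the whiskering of transformations by homomorphisms, and the compatibility of whiskering with composites and products. Huang and Zhang \cite{HZ}, again in the finite case, use the universal property of the Deligne tensor product. Miemietz and Torzewska \cite{MT} give a detailed construction, with associators, unitors and their coherence, in the wider setting of additive 2-categories with a comonoidal structure.

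In this paper we prove the theorem of \cite{BM} directly from the definitions. A 1-intertwiner is a matrix of vector spaces on which the objects of the categorical group act, up to scalars. Composites and products carry the diagonal action: the scalars cancel in a composite and multiply in a product. The two structure maps of $2\Vect$ only rearrange tensor factors, so they commute with the diagonal action. Every coherence axiom is therefore an equation which already holds in $2\Vect$. No result on tricategories, functor bicategories, whiskering or universal properties is used, and the axioms for $2\Vect$ itself are checked below.

The description of intertwiners by equivariant vector bundles is not new. It is given in \cite{BM} for strict representations and in \cite{CY} for measurable ones. Elgueta described weak representations by permutations and cochains \cite{E1} and their intertwiners by projective equivariant bundles \cite{E2}, and Bartlett \cite{Bar} obtained a corresponding equivalence of 2-categories for finite groups. The plan of the argument is the textbook one for the tensor product of group representations. Our contribution is to observe that this plan, applied to that description, proves the whole theorem.

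Sections 2 and 3 fix the definitions. The main theorem is stated and proved in section 4. Section 5 derives the theorem of \cite{BM} on one-dimensional representations, and section 6 comments on reducibility and on the scope of the method.

\section{Categorical groups}

\begin{Def}
A {\em categorical group} $\G$ is a group object in groupoids. Its {\em closure} $\oG$ is the 2-category with a single object whose category of endomorphisms is $\G$.
\end{Def}

The group of objects is denoted by $G$. We write $XY$ for the product of objects, $f\circ g$ for the product of morphisms, and $f\cdot g$ for the composite of $f$ followed by $g$.

The following notation for the associated crossed module is needed only in sections 5 and 6. Let $E$ be the group of morphisms with source $1$, and let $\partial e\in G$ be the target of $e\in E$. The group $G$ acts on $E$ by $X\triangleright e=1_X\circ e\circ 1_{X^{-1}}$. A morphism with source $X$ is uniquely of the form $e\circ 1_X$, so the group of all morphisms is $E\rtimes G$. For $f\colon X\to Y$ and $g\colon Y\to Z$, functoriality of the product gives
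\begin{equation}\label{interchange}
f\cdot g=(f\circ 1_{Y^{-1}}\circ 1_Y)\cdot(1_Y\circ 1_{Y^{-1}}\circ g)=f\circ 1_{Y^{-1}}\circ g.
\end{equation}

\section{Bicategories}

We follow the conventions of \cite{BM}. Horizontal composition is written $\circ$, vertical composition is written $\cdot$, and both are read from left to right.

\begin{Def}\label{bicat}
A {\em strictly unital bicategory} has objects, hom-categories, composition functors $\circ$ with strict identities, and a natural isomorphism
$$\alpha\colon a\circ(b\circ c)\to(a\circ b)\circ c,$$
the {\em associator}. It satisfies the pentagon equation, and it is an identity whenever $a$, $b$ or $c$ is.

A {\em strictly unitary homomorphism} $F$ between two of these consists of a map on objects, functors on hom-categories which preserve identity 1-morphisms, and a natural isomorphism
$$\tilde F_{a,b}\colon F(a)\circ F(b)\to F(a\circ b),$$
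which is an identity whenever $a$ or $b$ is. The two maps from $F(a)\circ(F(b)\circ F(c))$ to $F((a\circ b)\circ c)$ made from $\tilde F$ and $\alpha$ must agree (the hexagon equation). The homomorphism is {\em strict} if every $\tilde F_{a,b}$ is an identity.
\end{Def}

\subsection{Monoidal structures}

\begin{Def}\label{monoidal}
A {\em monoidal bicategory} is a strictly unital bicategory $\B$ with an object $I$ and a strictly unitary homomorphism $\boxtimes\colon\B\times\B\to\B$. The structure isomorphism of $\boxtimes$ is the {\em tensorator}
$$\tau\colon(a\boxtimes a')\circ(b\boxtimes b')\to(a\circ b)\boxtimes(a'\circ b').$$
We require that:
\begin{enumerate}
\item $\boxtimes$ is associative on objects, 1-morphisms and 2-morphisms, with units $I$, $1_I$ and $1_{1_I}$;
\item $\tau$ is an identity if $a=b=1_I$ or $a'=b'=1_I$;
\item the two composites of tensorators from $(a\boxtimes a'\boxtimes a'')\circ(b\boxtimes b'\boxtimes b'')$ to $(a\circ b)\boxtimes(a'\circ b')\boxtimes(a''\circ b'')$ agree.
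\end{enumerate}
\end{Def}

These conditions say that $\boxtimes$ is associative and unital as a homomorphism. This is the form of the notion used in \cite{BM}. It is a special case of the general one \cite{GPS}, in which the associativity and unit transformations, and the modifications relating them, are identities. The further axioms of \cite{GPS} then hold automatically, since they involve only those identities and the values of $\alpha$ and $\tau$ at identity 1-morphisms.

\subsection{2-Vector spaces}

The objects of $2\Vect$ are the numbers $N\in\bbN$, and we also write $N$ for the set $\{1,\dots,N\}$. A 1-morphism $a\colon N\to M$ is an $N\times M$ matrix over $\bbN$. We write $a_{ij}$ for the space $\bbC^n$, where $n$ is the entry in position $(i,j)$. A 2-morphism $\phi\colon a\to b$ is a family of linear maps $a_{ij}\to b_{ij}$, and these are composed vertically entry by entry. Put $N\boxtimes N'=NN'$, identified with $N\times N'$, and
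$$(a\circ b)_{il}=\bigoplus_j a_{ij}\otimes b_{jl},\qquad
(a\boxtimes a')_{(i,i')(j,j')}=a_{ij}\otimes a'_{i'j'}.$$
All index sets and bases are ordered lexicographically. The unit object is $1$, and $1_N$ is the identity matrix.

For $x\in a_{ij}$, $y\in b_{jl}$ and $x'\in a'_{i'j'}$, we denote the pure tensors in these two spaces by $x\circ y$ and $x\boxtimes x'$. The rest of the structure is defined on pure tensors:
\begin{gather}
(\phi\circ\psi)(x\circ y)=\phi x\circ\psi y,\qquad
(\phi\boxtimes\phi')(x\boxtimes x')=\phi x\boxtimes\phi'x',\label{twocells}\\
\alpha\bigl(x\circ(y\circ z)\bigr)=(x\circ y)\circ z,\label{alpha}\\
\tau\bigl((x\boxtimes x')\circ(y\boxtimes y')\bigr)=(x\circ y)\boxtimes(x'\circ y').\label{tau}
\end{gather}
Thus $\alpha$ and $\tau$ are permutations of bases. Let $u_i$ be the basis vector of $(1_N)_{ii}$, written $u$ when $N=1$. The lexicographic ordering gives the equalities
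\begin{equation}\label{lex}
\begin{gathered}
u_i\circ x=x=x\circ u_j,\qquad u_i\boxtimes u_{i'}=u_{(i,i')},\\
u\boxtimes x=x=x\boxtimes u,\qquad (x\boxtimes x')\boxtimes x''=x\boxtimes(x'\boxtimes x'').
\end{gathered}
\end{equation}

\begin{Lem}[Kapranov and Voevodsky]\label{2vect}
$2\Vect$ is a monoidal bicategory.
\end{Lem}

\noindent{\bf Proof} The functoriality of $\circ$ and $\boxtimes$ and the naturality of $\alpha$ and $\tau$ are read off from (\ref{twocells})--(\ref{tau}). All the unit conditions and the associativity of $\boxtimes$ follow from (\ref{lex}). This leaves the pentagon, the hexagon for $\boxtimes$, and condition 3 of definition \ref{monoidal}. In each of these the two sides are the same map on pure tensors, namely
\begin{align*}
w\circ(x\circ(y\circ z))&\mapsto((w\circ x)\circ y)\circ z,\\
(x\boxtimes x')\circ\bigl((y\boxtimes y')\circ(z\boxtimes z')\bigr)&\mapsto((x\circ y)\circ z)\boxtimes((x'\circ y')\circ z'),\\
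(x\boxtimes x'\boxtimes x'')\circ(y\boxtimes y'\boxtimes y'')&\mapsto(x\circ y)\boxtimes(x'\circ y')\boxtimes(x''\circ y''),
\end{align*}
respectively.\qed

\section{Categorical representations}

Fix a categorical group $\G$. The next two definitions are those of \cite{BM}. Associators are left implicit in their formulas. By (\ref{alpha}), their only effect on a pure tensor is to move brackets.

\begin{Def}\label{reps}
a) A {\em categorical representation} is a strictly unitary homomorphism $(R,\tilde R)\colon\oG\to2\Vect$. Its {\em dimension} is the image of the unique object. It is {\em strict} if the homomorphism is strict.

b) Let $R$ and $T$ have dimensions $N$ and $M$. A {\em 1-intertwiner} $R\to T$ is a 1-morphism $h\colon N\to M$ with isomorphisms $\tilde h(X)\colon R(X)\circ h\to h\circ T(X)$, natural in $X$, such that $\tilde h(1)=1_h$ and
\begin{equation}\label{coh}
(\tilde R_{X,Y}\circ 1)\cdot\tilde h(XY)=(1\circ\tilde h(Y))\cdot(\tilde h(X)\circ 1)\cdot(1\circ\tilde T_{X,Y}).
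\end{equation}

c) A {\em 2-intertwiner} between $h,k\colon R\to T$ is a 2-morphism $\phi\colon h\to k$ such that $\tilde h(X)\cdot(\phi\circ 1)=(1\circ\phi)\cdot\tilde k(X)$ for all $X$.
\end{Def}

\begin{Def}\label{ops}
Composites and products are formed in $2\Vect$. In particular $R\boxtimes R'$ takes an object or morphism of $\G$ to the product of its images under $R$ and $R'$. The accompanying isomorphisms are
\begin{align*}
\widetilde{R\boxtimes R'}_{X,Y}&=\tau\cdot(\tilde R_{X,Y}\boxtimes\tilde R'_{X,Y}),\\
\widetilde{h\circ k}(X)&=(\tilde h(X)\circ 1)\cdot(1\circ\tilde k(X)),\\
\widetilde{h\boxtimes h'}(X)&=\tau\cdot(\tilde h(X)\boxtimes\tilde h'(X))\cdot\tau^{-1}.
\end{align*}
The identity 1-intertwiner $1_R$ is $1_N$ with identity isomorphisms. The {\em unit} $I$ is the constant one-dimensional representation.
\end{Def}

That these operations produce representations and intertwiners is part of what has to be proved. We first write definition \ref{reps} in components.

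\begin{Lem}\label{unpack}
a) An $N$-dimensional categorical representation amounts to a left action of $G$ on $N$, in which isomorphic objects act alike, together with scalars $r_i(f)$ and $c_i(X,Y)$ in $\bbC^*$, for $i\in N$, such that
\begin{equation}\label{scalars}
\begin{aligned}
r_i(f\cdot g)&=r_i(f)\,r_i(g),\\
c_i(X,Y)\,r_i(f\circ g)&=r_{Yi}(f)\,r_i(g)\,c_i(X',Y'),\\
c_i(Y,Z)\,c_i(X,YZ)&=c_{Zi}(X,Y)\,c_i(XY,Z),\\
c_i(1,X)&=c_i(X,1)=1.
\end{aligned}
\end{equation}
Here $f$ and $g$ are composable in the first line, while $f\colon X\to X'$ and $g\colon Y\to Y'$ in the second. The representation is strict exactly when $c=1$.

b) A 1-intertwiner $R\to T$ amounts to a 1-morphism $h$ with linear maps
$$h_{ij}\to h_{Xi,Xj},\qquad x\mapsto Xx\qquad(X\in G),$$
such that $1x=x$ and, for all $x\in h_{ij}$,
\begin{align}
c^R_i(X,Y)\,(XY)x&=c^T_j(X,Y)\,X(Yx)&&(X,Y\in G),\label{int1}\\
r^R_i(f)\,Yx&=r^T_j(f)\,Xx&&(f\colon X\to Y).\label{int2}
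\end{align}

c) A 2-intertwiner is a 2-morphism $\phi$ such that $\phi(Xx)=X(\phi x)$ for all $X$ and $x$.
\end{Lem}

\noindent{\bf Proof} a) Isomorphic 1-morphisms of $2\Vect$ are equal matrices. So $X\mapsto R(X)$ is multiplicative and constant on isomorphism classes. The matrix $R(X^{-1})$ has no zero row, and each row of $R(X)R(X^{-1})=1_N$ sums to $1$. Hence each row of the invertible matrix $R(X)$ sums to $1$, and $R(X)$ is a permutation matrix. Define $Xi$ by saying that the non-zero entry in column $i$ lies in row $Xi$. This is a left action.

Write $p_X$ for the basis vector of that entry; its column will be determined by the context. In column $i$, the isomorphisms $R(f)$, for $f\colon X\to Y$, and $\tilde R_{X,Y}$ have the form
$$p_X\mapsto r_i(f)\,p_Y,\qquad p_X\circ p_Y\mapsto c_i(X,Y)\,p_{XY}.$$
The four lines of (\ref{scalars}) are, in order, the functoriality of $R$, the naturality of $\tilde R$, the hexagon and the unit condition.

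b) Write $q_X$ for the corresponding basis vectors of $T(X)$. In position $(Xi,j)$, the elements of $R(X)\circ h$ are the $p_X\circ x$ with $x\in h_{ij}$, and those of $h\circ T(X)$ are the $y\circ q_X$ with $y\in h_{Xi,Xj}$. So giving a 2-morphism $\tilde h(X)$ is the same as giving linear maps $x\mapsto Xx$, by the rule
\begin{equation}\label{rule}
\tilde h(X)(p_X\circ x)=Xx\circ q_X.
\end{equation}
The condition $\tilde h(1)=1_h$ becomes $1x=x$. The two sides of (\ref{coh}) send $p_X\circ p_Y\circ x$ to
$$c^R_i(X,Y)\,(XY)x\circ q_{XY}\qquad\mbox{and}\qquad c^T_j(X,Y)\,X(Yx)\circ q_{XY},$$
which gives (\ref{int1}). The two sides of the naturality equation $(R(f)\circ1)\cdot\tilde h(Y)=\tilde h(X)\cdot(1\circ T(f))$ send $p_X\circ x$ to $r^R_i(f)\,Yx\circ q_Y$ and $r^T_j(f)\,Xx\circ q_Y$, which gives (\ref{int2}). Invertibility of $\tilde h(X)$ follows from (\ref{int1}) for the pairs $(X,X^{-1})$ and $(X^{-1},X)$.

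c) The two sides of the defining equation send $p_X\circ x$ to $\phi(Xx)\circ q_X$ and $X(\phi x)\circ q_X$.\qed

\begin{Thm}[Barrett and Mackaay]\label{main}
For every categorical group $\G$, the categorical representations, 1-intertwiners and 2-intertwiners form a monoidal bicategory $\Rep(\G)$. The operations and the unit are those of definition \ref{ops}, and the associator and tensorator are those of $2\Vect$. The strict representations form a full monoidal sub-bicategory.
\end{Thm}

\noindent{\bf Proof} In components, definition \ref{ops} says that the product $R\boxtimes R'$ has
\begin{equation}\label{prod}
X(i,i')=(Xi,Xi'),\qquad r_{(i,i')}=r_i\,r'_{i'},\qquad c_{(i,i')}=c_i\,c'_{i'},
\end{equation}
and, by (\ref{rule}), that identities, composites and products of 1-intertwiners have
\begin{equation}\label{diag}
Xu_i=u_{Xi},\qquad X(x\circ y)=Xx\circ Xy,\qquad X(x\boxtimes x')=Xx\boxtimes Xx'.
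\end{equation}

{\em The operations are well defined.} Multiplying the equations (\ref{scalars}) for $R$ by those for $R'$ gives the equations for $R\boxtimes R'$.

For 1-intertwiners, both (\ref{int1}) and (\ref{int2}) have the shape
$$s^R_i\,Ax=s^T_j\,Bx\qquad(x\in h_{ij}),$$
where $s$ is $c(X,Y)$ or $r(f)$, and $A$ and $B$ are composites of the maps $x\mapsto Xx$. This holds for $1_R$, since there $i=j$ and $Au_i=Bu_i$. By (\ref{diag}), $A$ and $B$ act on each factor of a pure tensor. So for $h\colon R\to S$ and $k\colon S\to T$, with $x\in h_{ij}$ and $y\in k_{jl}$,
$$s^R_i\,Ax\circ Ay=s^S_j\,Bx\circ Ay=s^T_l\,Bx\circ By,$$
and for $h\colon R\to T$ and $h'\colon R'\to T'$, with $x\in h_{ij}$ and $x'\in h'_{i'j'}$,
$$s^R_i s^{R'}_{i'}\,Ax\boxtimes Ax'=s^T_j s^{T'}_{j'}\,Bx\boxtimes Bx'.$$
The object $1$ acts as the identity in all three cases. Thus $1_R$, $h\circ k$ and $h\boxtimes h'$ are 1-intertwiners.

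Maps commuting with every $X$ include the identities and are closed under vertical composition and inversion. By (\ref{twocells}) and (\ref{diag}) they are also closed under $\circ$ and $\boxtimes$.

{\em The maps $\alpha$ and $\tau$ are 2-intertwiners.} By (\ref{diag}), $X$ acts on a pure tensor by acting on each factor. By (\ref{alpha}) and (\ref{tau}), $\alpha$ and $\tau$ rearrange the factors. These operations commute.

{\em The axioms hold.} By (\ref{prod}), $\boxtimes$ is associative on representations, with unit $I$. By (\ref{diag}), $X$ has the same effect on the two sides of each equality in (\ref{lex}). Hence, as 1-intertwiners,
\begin{gather*}
1_R\circ h=h=h\circ 1_T,\qquad 1_R\boxtimes 1_{R'}=1_{R\boxtimes R'},\\
1_I\boxtimes h=h=h\boxtimes 1_I,\qquad(h\boxtimes h')\boxtimes h''=h\boxtimes(h'\boxtimes h'').
\end{gather*}
Every other requirement of definitions \ref{bicat} and \ref{monoidal} is an equation between parallel 2-intertwiners. A 2-intertwiner is a 2-morphism of $2\Vect$ with an extra property, and the operations on 2-intertwiners, including $\alpha$ and $\tau$, are those of $2\Vect$. So each such equation holds by lemma \ref{2vect}.

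Finally, $I$ has $c=1$, and (\ref{prod}) preserves this condition, so the strict representations form a monoidal sub-bicategory.\qed

\section{Categorical characters}

Setting $N=M=1$ in lemma \ref{unpack} gives the description of the one-dimensional strict representations found in \cite[Theorem 5.1]{BM}.

\begin{Thm}[Barrett and Mackaay]\label{char}
(a) The one-dimensional strict categorical representations $R$ correspond bijectively to the $G$-invariant characters $\xi_R\colon E\to\bbC^*$.

(b) The 1-intertwiners $R\to T$ between two of these are the linear representations of $G$ on spaces $\bbC^n$, $n\ge0$, in which $\partial e$ acts as the scalar $\xi_R(e)^{-1}\xi_T(e)$ for every $e\in E$. Only $n=0$ occurs if $\xi_R$ and $\xi_T$ differ on $\ker\partial$. When $R=T$, the condition is that $\partial E$ acts trivially. Composition of 1-intertwiners is the tensor product of representations of $G$.

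(c) The 2-intertwiners are the $G$-equivariant linear maps. They compose horizontally by the tensor product and vertically as linear maps.
\end{Thm}

\noindent{\bf Proof} (a) With $N=1$ and $c=1$, the equations (\ref{scalars}) say that $r$ is multiplicative for both $\cdot$ and $\circ$. By (\ref{interchange}), this means that $r$ is a character of the group of morphisms $E\rtimes G$ which is trivial on $G$. Restriction to $E$ identifies such characters with the invariant characters of $E$.

(b) There is a single space $h$, and (\ref{int1}) with $1x=x$ says that $G$ acts on it. For $f=e\circ1_X$, equation (\ref{int2}) reads
$$\xi_R(e)\,(\partial e)(Xx)=\xi_T(e)\,Xx,$$
which is the stated condition. The two special cases follow by taking $\partial e=1$ and $R=T$ respectively. The composite is given by (\ref{diag}).

(c) This is lemma \ref{unpack}(c) together with (\ref{twocells}).\qed

\section{Concluding remarks}

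Barrett and Mackaay also point out that an indecomposable representation need not be irreducible. This can be seen from lemma \ref{unpack} as well. The monoidal sum of two representations is the disjoint union of their $G$-sets, with the scalars unchanged. A representation is indecomposable if it is not equivalent to a monoidal sum of two non-zero ones.

\begin{Ex}
{\rm Let $G/\partial E$ act transitively on $N\ge2$ points, and let $P$ be the representation with this action and with all scalars equal to $1$. The matrix of an equivalence is invertible over $\bbN$, so it is a permutation matrix. By lemma \ref{unpack}(b) the permutation is equivariant. Any representation equivalent to $P$ therefore has a transitive action, and $P$ is indecomposable.

Let $h\colon I\to P$ and $k\colon P\to I$ have every entry equal to $\bbC$, with every $X$ acting by identity maps. By (\ref{diag}), $h\circ k$ is the permutation representation of $G$ on $\bbC^N$. It contains the trivial representation, which is $1_I$, as a direct summand. In this sense $P$ is reducible.}
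\end{Ex}

\begin{Rem}
{\rm The definition of reducibility in \cite{BM} asks for $h\circ k$ to be isomorphic to the identity. For this example it has to be read with `direct summand' instead. Indeed, for any $h\colon S\to P$ and $k\colon P\to S$ with $S$ one-dimensional, transitivity makes the dimension of $h\circ k$ a multiple of $N$. Theorems \ref{main} and \ref{char} do not involve this notion. Several notions of irreducibility are compared in \cite{BBFW}.}
\end{Rem}

The proof of theorem \ref{main} is short because the invertible 1-morphisms of $2\Vect$ are permutation matrices, so that a representation only relabels the entries of a matrix and rescales them. It makes no claim about other targets, such as measurable categories \cite{CY} or general additive categories \cite{MT}.

\end{document}
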